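# Cellular Automata over Subshifts of Generalized Cayley Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrighi, Martiel and Nesme proved that a function on the space of all generalized Cayley graphs is given by a local rule if and only if it is shift-invariant, continuous and bounded. We extend this characterization to every closed, shift-invariant family of graphs, still asking for a rule that is consistent on all graphs and uses the same ports and labels. The three axioms are then insufficient, and we find the exact obstruction: the dynamics must not merge two symmetric vertices of an infinite graph. We also weaken the axioms. Over the space of infinite graphs, the part of continuity that keeps distant vertices apart is redundant as soon as one image is infinite. For bijections of the whole space, boundedness is redundant. Finally, we disprove the conjecture of Arrighi, Durbec and Emmanuel that invertible dynamics over graph subshifts are reversible.

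**Keywords.** *Causal Graph Dynamics, Curtis-Hedlund-Lyndon, Graph subshifts, Local rules, Extension, Reversibility.*

## Introduction

*Cellular Automata.* The Curtis-Hedlund-Lyndon theorem [8] identifies Cellular Automata (CA) with continuous, shift-commuting maps. It applies equally to maps defined on a subshift. Such a map is always the restriction of a CA, because the missing entries of its rule table can be filled in arbitrarily.

*Causal Graph Dynamics.* Arrighi and Dowek [1] carried the theorem over to graphs that change in time. Arrighi, Martiel and Nesme [4] recast it on the compact space of generalized Cayley graphs, where it states that causal dynamics are exactly the localizable functions. Their theorem concerns dynamics defined on *all* graphs. Most models, however, are specified only on a family such as grids, trees or triangulations. The rule table can then no longer be completed at will, since its outputs must glue into a connected graph in which no port is used twice.

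*Restricted dynamics.* The closest earlier results are the following.

- Arrighi, Martiel and Perdrix [5] prove that invertible causal dynamics on the whole space are reversible. They also discuss the choice between restricting the theory to a family of graphs and extending a given CA to all graphs.
- Arrighi, Durbec and Guillon [3] develop graph subshifts. Arrighi, Durbec and Emmanuel [2] conjecture that invertibility implies reversibility over them. They also show that a dynamics on the whole space merges symmetric vertices in finitely many graphs only [2, Lemma 8].
- For subshifts over a fixed group, extension problems are studied by Meyerovitch [10] and by Poirier and Salo [12]. Symmetries of configurations are an obstruction there too.
- Maignan and Spicher [9] describe causal graph dynamics as Kan extensions, starting from a rule that is already defined on all graphs.

Our main result is that the necessary condition found in [2] is also sufficient, over every subshift.

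*This paper.* Sections 1 and 2 recall the setting and define faithfulness. Section 3 introduces schemes, a form of local rule in which each output vertex has a single parent. Section 4 proves the main theorem. Section 5 uses it to weaken the continuity axiom. Section 6 treats Cayley graphs and invertibility.

## 1 Generalized Cayley graphs

*Notations.* We follow [4]. Fix finite sets of labels $\Sigma,\Delta$ and a finite set of ports $\pi$ with $|\pi|\ge2$. (With fewer ports there are only finitely many graphs.) Graphs are connected and at most countable. An edge is a two-element set $\{u{:}a,v{:}b\}$, and no port $u{:}a$ lies in two edges. A port lying in no edge is *free*. Vertices and edges may carry labels from $\Sigma$ and $\Delta$; otherwise they are *blank*.

A *generalized Cayley graph* is such a graph with a pointer $\varepsilon$, up to isomorphism. Their set is $\mathcal X$. We write $|X|$ for the number of vertices and $d$ for the graph distance. A path from $u$ is specified by a word $\alpha$ over $\pi^2$. Its endpoint is $u.\alpha$, and the reverse word is $\overline\alpha$. Words are ordered by length, then lexicographically. A vertex is designated by any word leading to it from $\varepsilon$.

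The *shift* $X_u$ is $X$ pointed at $u$. The *disk* $X^r$ is the subgraph induced by the vertices within distance $r+1$ of $\varepsilon$, with labels kept up to distance $r$. Graphs are close when they share a large disk, and this makes $\mathcal X$ compact [4]. Finite graphs are isolated points, and there are finitely many of each size.

An automorphism is determined by the image of one vertex, and $X_u=X_v$ exactly when some automorphism sends $u$ to $v$. We fix two ports $a,b$. Blank paths, rays and cycles are built from $ab$-edges, and so is the blank bi-infinite line $\Lambda$.

**Definition 1 (Subshift).** A *subshift* is a closed subset $\mathcal Y\subseteq\mathcal X$ that is stable under shifts.

Equivalently, $\mathcal Y$ is defined by forbidden patterns [3]. It is of *finite type* if finitely many patterns suffice. The set $\mathcal X_\infty$ of infinite graphs is a subshift. So is $\mathcal Y_{>p}=\{Y\in\mathcal Y: |Y|>p\}$, for any subshift $\mathcal Y$.

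## 2 Dynamics and symmetries

**Definition 2 (Causal dynamics).** A *dynamics* $(F,R)$ over $\mathcal Y$ consists of a function $F:\mathcal Y\to\mathcal X$ and maps $R_Y:V(Y)\to V(F(Y))$. It is:

- *shift-invariant* if $F(Y_u)=F(Y)_{R_Y(u)}$ and $R_Y(u.v)=R_Y(u).R_{Y_u}(v)$;
- *weakly continuous* if $F$ is continuous and, for each $Y$ and $u\in Y$, one word designates $R_{Y'}(u)$ for all $Y'$ close enough to $Y$;
- *proper* if for every $m$ there is $n$ such that, in all $Y$, $d(R_Y(u),R_Y(v))\le m$ implies $d(u,v)\le n$;
- *bounded* if there is $B$ such that, for all $Y$, every vertex of $F(Y)$ is within distance $B$ of the image of $R_Y$.

It is *continuous* if it is weakly continuous and proper. It is *causal* if it is shift-invariant, continuous and bounded.

For shift-invariant dynamics this is the continuity of [4]. That definition asks that $F$ be continuous, and that some disk $Y^n$ contain the preimages of the vertices of $F(Y)^m$ and determine their images. By compactness $n$ does not depend on $Y$, which gives properness. Conversely, properness confines these preimages to a finite ball, and weak continuity then determines their images. Weak continuity on its own is the usual continuity of a homomorphism between groupoids of rooted graphs (see [11]).

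Shift-invariance says that $R_Y$, as a map between unpointed graphs, does not depend on the pointer. We therefore usually write $R$.

**Lemma 1 (Tracking).** *Let $(F,R)$ be shift-invariant and weakly continuous. There are $r$ and $L\ge1$ such that each path $\gamma$ from $u$ to $v$ has a word $c(\gamma)$, of length at most $L|\gamma|$, leading from $R(u)$ to $R(v)$. This word depends only on the word of $\gamma$ and on the disks of radius $r$ around its vertices. Moreover, for each $m$ there is $n$ such that $Y_u^n$ determines $F(Y)_{R(u)}^m$.*

*Proof.* For a single step from the pointer, weak continuity gives a word that is valid on a neighbourhood of each graph. Finitely many such neighbourhoods cover $\mathcal Y$. For longer paths, concatenate. The last claim is the uniform continuity of $F$. ∎

A function on $\mathcal X$ is *localizable* if $F(X)=\bigcup_{u\in X}u.f(X_u^r)$ for some local rule $f$. Such a rule assigns a finite piece of graph to *every* disk of radius $r$, subject to the consistency conditions of [4]. We use this notion only through the following theorem.

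**Theorem 1 (Arrighi, Martiel, Nesme [4]).** *A function $F:\mathcal X\to\mathcal X$ is localizable if and only if $(F,R)$ is causal for some $R$.*

**Definition 3 (Faithfulness).** A shift-invariant dynamics over $\mathcal Y$ is *faithful* if, for every infinite $Y\in\mathcal Y$, the equalities $Y_u=Y_v$ and $R(u)=R(v)$ imply $u=v$.

An automorphism $g$ of $Y$ induces an automorphism $g_*$ of $F(Y)$ with $R\circ g=g_*\circ R$. If $R(gu)=R(u)$ for one vertex $u$, then $g_*$ is the identity and $R\circ g=R$. So faithfulness means that $g\mapsto g_*$ is injective for infinite $Y$.

If the dynamics is proper, any $g$ in the kernel has finite order and moves vertices by a bounded distance. In particular, faithfulness is automatic for causal dynamics with two ports, since a reflection of a line has unbounded displacement.

**Example 1 (Ladder).** With a third port $c$, join two copies of $\Lambda$ by $cc$-edges to form a ladder. All its shifts coincide, so it is a one-point subshift. Its projection onto $\Lambda$ is causal and not faithful.

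The next lemma is essentially [2, Lemma 8]. We include a proof because we need it without boundedness and without finite graphs.

**Lemma 2 (No symmetric mergers).** *If $\mathcal Y\supseteq\mathcal X_\infty$, every shift-invariant, continuous dynamics over $\mathcal Y$ is faithful.*

*Proof.* Suppose that $X$ is infinite and that $g\ne\mathrm{id}$ is an automorphism with $R(g\varepsilon)=R(\varepsilon)$. The orbit of $\varepsilon$ under $g$ is finite, by properness. Choose $n\ge d(\varepsilon,g\varepsilon)$ so large that $X^n$ forces this equality. The set $U$ of vertices within distance $n+1$ of the orbit is finite, connected and $g$-invariant.

Some port $x{:}q$, with $x\in U$, carries an edge that leaves $U$. Keep the subgraph induced by $U$, and attach a blank ray to each of the ports $g^kx{:}q$. The resulting infinite graph $X'$ satisfies $X'^n=X^n$, and $g$ extends to an automorphism of $X'$ that moves every ray. So $R\circ g=R$ on $X'$, whereas $d(y,gy)$ is unbounded along a ray. This contradicts properness. ∎

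**Lemma 3 (Separation).** *Let $(F,R)$ be shift-invariant, continuous and faithful over $\mathcal Y$. There are $p,n_0$ such that, in every $Y\in\mathcal Y_{>p}$, distinct vertices with the same image have distinct disks of radius $n_0$.*

*Proof.* Otherwise, for each $k$ there is $Y\in\mathcal Y_{>k}$ and a vertex $v\ne\varepsilon$ with $R(v)=\varepsilon$ and $Y_v^k=Y^k$. By properness, $d(\varepsilon,v)$ is bounded. Along a subsequence, $v$ is given by a fixed word and the graphs converge to an infinite graph $Y$. In the limit, $v\neq\varepsilon$, $Y_v=Y$ and $R(v)=\varepsilon$, contradicting faithfulness. ∎

## 3 Schemes

The rules of [4] name an output vertex by a set of input vertices with suffixes. We will need names that refer to just one input vertex.

**Definition 4 (Scheme).** A *scheme* over $\mathcal Y$ has a finite index set $\Omega$ and a radius $\rho$. To each $Y\in\mathcal Y$ it assigns a connected graph $H(Y)$ with vertices in $V(Y)\times\Omega$, and a map $h:V(Y)\to V(H(Y))$. We call $u$ the *parent* of $(u,i)$, and $(u,i)$ a *child* of $u$. We require that $Y_u^\rho$ determine:

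- the children of $u$ and their labels;
- the edges at these children, with their labels and other endpoints;
- the vertex $h(u)$.

All these vertices must have their parents in the disk $Y_u^\rho$, and they are specified relative to $u$. The scheme *induces* the dynamics $F(Y)=(H(Y),h(\varepsilon))$, $R=h$.

**Lemma 4 (Schemes are causal).** *A scheme induces a causal, faithful dynamics.*

*Proof.* [Shift-invariance] Neither $H(Y)$ nor $h$ depends on the pointer.

[Continuity] Adjacent vertices of $H(Y)$ have parents at distance at most $\rho+1$, and $h(u)$ has its parent within $\rho+1$ of $u$. This gives properness. It also shows that any ball around $h(\varepsilon)$ is determined by a disk of $Y$, so $F$ is continuous. Since $H(Y)$ is connected, a finite path joins $h(\varepsilon)$ to $h(u)$. This path persists in all graphs close to $Y$, which gives weak continuity.

[Boundedness] Likewise, the children of $\varepsilon$ are joined to $h(\varepsilon)$ by paths that persist near $Y$. Compactness bounds their lengths uniformly.

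[Faithfulness] We have $g_*(u,i)=(gu,i)$. ∎

**Lemma 5 (Naming).** *Let $(F,R)$ be causal and faithful over $\mathcal Y$. For some $p$, its restriction to $\mathcal Y_{>p}$ is induced by a scheme in which each child $(u,\alpha)$ is the vertex $R(u).\alpha$, with $|\alpha|\le B$.*

*Proof.* As in [4], we name a vertex by a path from the image of $R$. Take $p,n_0$ from Lemma 3 and order the disks of radius $n_0$. Given $w\in F(Y)$, let $\alpha$ be the least word leading to $w$ from a vertex of the image of $R$. This vertex is $w.\overline\alpha$. Exactly one of its preimages, say $u$, has the least disk. Name $w$ by $(u,\alpha)$. Distinct vertices receive distinct names, as $w=R(u).\alpha$.

The names of the vertices within $B+1$ of $R(u)$ depend only on the ball of radius $2B+1$ around $R(u)$, on the preimages of its vertices, and on their disks of radius $n_0$. By properness and Lemma 1, a disk of fixed radius around $u$ determines all of this. ∎

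## 4 Causality and Localizability

**Theorem 2 (Causal and faithful is localizable).** *Let $\mathcal Y\subseteq\mathcal X$ be any subshift, and let $F:\mathcal Y\to\mathcal X$. The following are equivalent.*

1. *$F$ is the restriction of a localizable function $\mathcal X\to\mathcal X$.*
2. *There is $R$ such that $(F,R)$ is causal and faithful.*

*Moreover, every causal, faithful $(F,R)$ over $\mathcal Y$ extends to a causal dynamics over $\mathcal X$. Except on finitely many finite graphs of $\mathcal Y$, this extension is induced by a scheme over $\mathcal X$.*

For $\mathcal Y=\mathcal X$, faithfulness is automatic by Lemma 2. The statement is then Theorem 1 together with a single-parent normal form.

*Proof.* **[Loc.⇒Caus.]** Apply Theorem 1 and Lemma 2, then restrict to $\mathcal Y$.

**[Caus.⇒Loc.]** Let $(H,h)$ be the scheme over $\mathcal Y_{>p}$ given by Lemma 5. We will extend it to a scheme over $\mathcal X$, after increasing $p$.

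This suffices. The induced dynamics is causal by Lemma 4. Redefine it to be $(F,R)$ on the graphs of $\mathcal Y$ with at most $p$ vertices. These form a finite, shift-stable set of isolated points with finite images, so causality is preserved. Theorem 1 then applies.

[Patches] Put $\lambda=\max(B+1,L)$. For $u\in Y$, let the *patch* $P_u$ be the subgraph of $H(Y)$ induced by the ball of radius $\lambda$ around $h(u)$, with its labels and names. It is connected. It contains the children of $u$, their edges, and $h(v)$ for each neighbour $v$ of $u$. Hence the patches cover $H(Y)$, and vertices $w,w'$ with parents $x,x'$ satisfy

$$d(w,w')\le\lambda\,(d(x,x')+2).\tag{1}$$

Choose $\kappa\ge1$ such that $Y_u^\kappa$ determines $P_u$ and $h(u)$, and such that all vertices of $P_u$ have their parents within $\kappa$ of $u$. Set

$$J=\lambda(2\kappa+2)+1,\qquad N=\kappa(2J+3),\qquad T=4\kappa(J+1).$$

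Increase $p$ so that $p\ge T$ and $|H(Y)|>4J$ for all $Y\in\mathcal Y_{>p}$. This is possible because the fibres of $h$ have bounded size.

Now let $X\in\mathcal X$ be arbitrary. Call $u\in X$ *good* if $X_u^N=Y^N$ for some $Y\in\mathcal Y_{>p}$, which we call a *witness*. For good $u$, define $P_u$ and $h(u)$ by reading them from $X_u^\kappa$. We have the following property.

> $(\ast)$ Let $Y$ be a witness for $u$. The identification of $X_u^N$ with $Y^N$ maps the patches of all good vertices within $2\kappa(J+1)$ of $u$ onto the corresponding patches of the single graph $H(Y)$. It also respects their values of $h$.

If $P_u$ and $P_v$ share a vertex, then $d(u,v)\le2\kappa$. By $(\ast)$, they agree on labels and never use a port in two different ways. So any union of patches is a well-defined graph, possibly disconnected.

[Gluing] We select a set $D$ of good vertices.

- If $|\pi|\ge3$, let $D$ contain all good vertices.
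- If $|\pi|=2$, delete every vertex within distance $\kappa$ of a vertex that is not good. Let $D$ be the union of the remaining components that have at least $T$ vertices.

In both cases, membership in $D$ is determined by a disk of fixed radius, and $D=V(X)$ when $X\in\mathcal Y_{>p}$.

Let $K(X)$ be the disjoint union of $\bigcup_{u\in D}P_u$ and a copy of the subgraph of $X$ induced by the complement of $D$. The copy $v^*$ of $v\notin D$ counts as a child of $v$, and for these vertices we set $h(v)=v^*$.

A *boundary edge* is an edge $\{u{:}q,v{:}q'\}$ of $X$ with $u\in D$ and $v\notin D$. The port $v^*{:}q'$ is then free. For each boundary edge we will add a blank *link* from this port to the component of $h(u)$ in $K(X)$.

The resulting graph is connected. Indeed, every vertex is joined to some $h(u)$. Moreover $h(u)$ is joined to $h(v)$ whenever $u,v$ are adjacent: inside $P_u$ if both are in $D$, by a copied edge if neither is, and through a link otherwise. It remains to find ports for the links.

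[Three or more ports] First allow new ports. End the link at $h(u)$, on a new port named $(\gamma,q)$, where $\gamma$ is the least word leading from the parent of $h(u)$ to $u$. There are finitely many such names, as $|\gamma|\le\kappa$. At a given vertex, the name determines the boundary edge, so no port is used twice.

Next remove the new ports. Fix a port $c\in\pi\setminus\{a,b\}$ and an order on all old and new ports. Replace each vertex $z$ that uses a new port by a blank path having one vertex $z_q$ for each port $q$, old or new. The edge that used $z{:}q$ now uses $z_q{:}c$. The vertices $z_q$ have the same parent as $z$, and the values of $h$ equal to $z$ move to the first of them. The graph is still connected, and all its ports are in $\pi$.

[Two ports] By Lemma 6 below, $K(X)$ has a free port within distance $J$ of $h(u)$. End the link on the one reached by the least word, taking the least port in case of a tie. By the same lemma, different boundary edges select different ports.

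[Conclusion] Every step above is determined by disks of a fixed radius, so we have defined a scheme over $\mathcal X$. If $X\in\mathcal Y_{>p}$, there are no boundary edges and the output is $H(X)$, with the original map $h$. ∎

**Lemma 6 (Free ports).** *Suppose $|\pi|=2$ in the construction above. For each boundary edge, with endpoint $u\in D$, the graph $K(X)$ has a free port within distance $J$ of $h(u)$. No port has this property for two different boundary edges.*

*Proof.* The graph $X$ has maximum degree two, and it contains a vertex that is not good. Every path between distinct components of $D$ passes through such a vertex, and those vertices are at distance more than $\kappa$ from $D$. So the $\kappa$-neighbourhoods of the components of $D$ are pairwise disjoint intervals.

Let $I$ be the component of $u$. The component of $h(u)$ in $K(X)$ is then $P=\bigcup_{v\in I}P_v$. Number the vertices of the $\kappa$-neighbourhood of $I$ consecutively, with $u$ at position $0$ and $I$ at nonnegative positions. Give each vertex of $P$ the position of its parent. These positions are at least $-\kappa$. They differ by at most $2\kappa$ across an edge, since each edge lies in a patch.

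[Distinctness] A vertex within $J$ of $h(u)$ has position at most $\kappa+2\kappa J$. The two ends of a finite $I$ are at least $T-1>2(\kappa+2\kappa J)$ positions apart. This proves the second claim.

[Existence] Suppose that there is no such free port. Then $P$ contains a non-backtracking walk $w_{-J},\dots,w_J$ with $w_0=h(u)$. The patches it uses are centred within $2\kappa(J+1)$ of $u$, so by $(\ast)$ it is also a walk in $H(Y)$, for a witness $Y$ of $u$. This graph has maximum degree two and more than $4J$ vertices, so the walk is geodesic in it. Writing $x_i$ for the position of $w_i$, inequality (1) gives

$$|i-j|\le\lambda(|x_i-x_j|+2).$$

We may assume $x_J\le x_{-J}$. If $x_J\le x_0$, then both lie in $[-\kappa,\kappa]$. Otherwise $x_J$ lies between $x_0$ and $x_{-J}$. In either case some $i\le0$ satisfies $|x_i-x_J|\le2\kappa$. Hence $J\le\lambda(2\kappa+2)$, a contradiction. ∎

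## 5 Continuity over infinite graphs

Properness is the least natural of the axioms, as it has no counterpart for CA. We now derive it from the others. A *covering* is a map between graphs that preserves edges, ports, labels and free ports.

**Theorem 3 (Weak continuity suffices).** *Let $(F,R)$ be a shift-invariant, weakly continuous, bounded dynamics over $\mathcal X_\infty$ or over $\mathcal X$. Suppose that $F(X)$ is infinite for at least one $X$. Then there is a localizable function $F_0$ with $F(X)=F_0(X)$ for every infinite $X$. If $F$ is defined over $\mathcal X$, then $F_0(X)$ covers $F(X)$ for all but finitely many finite $X$.*

Conversely, the restriction of a localizable function to $\mathcal X_\infty$ satisfies these hypotheses, by Theorem 1. They therefore characterize such restrictions.

*Proof.* The main task is to prove properness over $\mathcal X_\infty$. Until the last step, the dynamics is applied only to infinite graphs.

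[Lifts] Each of the finitely many vertices within $B+1$ of the pointer of $F(X)$ is within $B$ of some $R(u)$. The same words witness this in all graphs close to $X$. By compactness, there is $\ell\ge1$ such that

$$d(w,R(u))\le B+1\ \Longrightarrow\ \exists u',\quad d(u,u')\le\ell\ \text{ and }\ d(w,R(u'))\le B.$$

Hence each path $(w_t)$ in $F(X)$ has a *lift* starting at any $u_0$ with $d(w_0,R(u_0))\le B$. By this we mean a sequence $(u_t)$ with $d(u_t,u_{t+1})\le\ell$ and $d(w_t,R(u_t))\le B$. If $(w_t)$ is geodesic and $(u_t),(v_t)$ are lifts, possibly equal, then Lemma 1 gives

$$d(u_0,v_t)\ge(t-2B)/L.\tag{2}$$

[Comets] A *comet* is a finite graph with a blank ray attached. Comets are dense in $\mathcal X_\infty$, and $\Lambda$ is a limit of shifts of any comet.

If $F(\Lambda)$ were finite, it would be isolated. All comets, and by density all infinite graphs, would then have images of that same size. Finite graphs have finite images by boundedness, so this contradicts the hypothesis. Hence $F(\Lambda)$ is infinite, and so is the image of every comet.

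Let $X$ be a comet, and let $(u_t),(v_t)$ lift geodesic rays $(w_t),(w'_t)$ of $F(X)$. By (2), both lifts go to infinity along the ray of $X$, with steps at most $\ell$. So for each large $t$ there is $t'$ with $d(u_t,v_{t'})\le\ell$, and thus $d(w_t,w'_{t'})\le L\ell+2B$. This has two consequences.

- (a) The image of a comet contains no bi-infinite geodesic.
- (b) Two lifts of the same geodesic ray satisfy $d(u_t,v_t)\le M$ for all large $t$, where $M=\ell(L\ell+2B+1)$.

By contrast, $F(\Lambda)$ contains a bi-infinite geodesic. Indeed, it is infinite, and every vertex is within $B$ of the orbit of the pointer under its automorphisms. So it has arbitrarily long geodesics centred within $B$ of the pointer, and König's lemma applies.

[Surgery] Suppose that properness fails. Then some $m$ admits arbitrarily distant vertices whose images are within distance $m$. Lift a path between these images. For every $k$, this gives a graph $X$ and vertices $u_0,v_0$ with

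$$d(u_0,v_0)\ge k,\qquad d(R(u_0),R(v_0))\le B.$$

These conditions are forced by a finite disk, so we may take $X$ to be a comet. Choose a geodesic ray from $R(v_0)$, with lifts $(u_t)$ and $(v_t)$. Let $\beta_t$ be a word of length at most $2B$ leading from $R(u_t)$ to $R(v_t)$.

Choose $C\ge M$ such that the disk of radius $C$ around any vertex $x$ determines:

- the words $c(\gamma)$, for paths $\gamma$ from $x$ of length at most $M$;
- the ball of radius $LM+2L\ell+2B$ around $R(x)$.

Fix $s>L(C+1)+2B$. Neither $C$ nor $s$ depends on $k$. By (2), all $u_t,v_t$ with $t\ge s$ are at distance more than $C+1$ from $u_0$.

Delete $u_0$, and let $A$ be the component of $u_s$. By (b), it contains all $u_t,v_t$ with $t\ge s$, so it is infinite. Let $y$ be the last vertex before $u_0$ on a geodesic from $u_s$ to $u_0$. The deletion frees a port $y{:}q$, and $y$ is within $s\ell$ of $u_s$ in $A$.

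For any graph $Z$ with a chosen free port, let $A[Z]$ be obtained by joining that port to $y{:}q$ with a blank edge. For $t\ge s$, the disks of radius $C$ around $u_t$ and $v_t$ are the same in $A[Z]$ as in $X$.

We claim that, for $t\ge s$, the word $\beta_t$ also leads from $R(u_t)$ to $R(v_t)$ in $F(A[Z])$. For large $t$ this follows from (b) and the choice of $C$. Suppose that it holds for $t+1$. Take paths $\gamma$ from $u_t$ to $u_{t+1}$, and $\gamma'$ from $v_{t+1}$ to $v_t$, of length at most $\ell$. The word

$$c(\gamma)\,\beta_{t+1}\,c(\gamma')$$

leads from $R(u_t)$ to $R(v_t)$ in both $F(X)$ and $F(A[Z])$. Its length is at most $2L\ell+2B$, and the two graphs have the same ball of that radius around $R(u_t)$. In $F(X)$ it has the same endpoint as $\beta_t$, so this is also true in $F(A[Z])$. The claim follows by descending induction.

Thus $F(A[Z]_{u_s})$ is $F(A[Z]_{v_s})$ shifted by $\overline{\beta_s}$. The disk of radius $k-s\ell-2$ around $v_s$ does not depend on $Z$. By Lemma 1, $F(A[Z]_{u_s})$ is therefore independent of $Z$ up to a radius that tends to infinity with $k$.

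Let $k\to\infty$ along a subsequence on which $A_{u_s}$ converges, and on which $q$ and the word from $u_s$ to $y$ are constant. We obtain an infinite pointed graph, still called $A$, with a free port $y{:}q$ such that

$$F(A[Z])=W\quad\text{for all }Z,\tag{3}$$

where $W$ is a fixed graph and the pointer is that of $A$.

[Contradiction] Let $X$ be any infinite graph, with a geodesic ray $x_0,x_1,\dots$, and put $j=r+2$. For large $n$, let $Z_n$ be the ball of radius $n$ around $x_0$. Choose as its free port the port of $x_n$ that led to $x_{n+1}$, and put $Q_n=A[Z_n]$. Obtain $Q'_n$ from $Q_n$ by deleting $x_0$, keeping the component of $x_1$, and attaching a second copy of $A$ to a freed port of $x_1$.

Consider a path that goes from the pointer of the first copy of $A$ to $y$, then through $x_n,\dots,x_j$. Its disks of radius $r$ are the same in $Q_n$ and $Q'_n$. By (3) and Lemma 1,

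$$F((Q_n)_{x_j})=F((Q'_n)_{x_j}).$$

Now apply (3) to the second copy of $A$, whose pointer is at bounded distance from $x_j$. It shows that the right-hand side lies in a finite set of shifts of $W$, independent of $n$. Letting $n\to\infty$, we find that $F(X_{x_j})$, and hence $F(X)$, is a shift of $W$.

So $\Lambda$ and a comet have the same image up to a shift. This contradicts (a), and properness is proved.

[Conclusion] The dynamics is causal over $\mathcal X_\infty$, and faithful by Lemma 2. Theorem 2 extends it to a localizable $F_0$, induced by a scheme $H$ over $\mathcal X$.

Suppose that $F$ is defined over $\mathcal X$. For infinite $X$, the formula $(u,\alpha)\mapsto R(u).\alpha$ is an isomorphism from $H(X)$ to $F(X)$. By Lemma 1, a disk of fixed radius around $u$ determines whether this formula is defined on the children of $u$ and respects their labels, edges and free ports. In a large enough finite graph, each disk of this radius also occurs in a comet. So the same formula defines a covering. ∎

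*Discussion: sharpness.* The following examples show the limits of Theorem 3.

- *An infinite image is needed.* The constant map to a one-vertex graph satisfies the other hypotheses.
- *Boundedness is needed.* Attach a blank ray to every free port. This is shift-invariant and continuous, but it sends a ray to a graph with several ends. Causal dynamics cannot do this, since their maps $R$ are quasi-isometries.
- *Continuity of $R$ is needed.* Suppose that the pointer lies in a maximal blank chain of degree-two vertices joined by $ab$-edges. Move it one step ahead if, for some $k\ge1$, exactly $k^2$ vertices of the chain lie behind it and at least $k^2$ lie ahead. Otherwise leave it in place. This $F$ is continuous, because far from both ends of a chain the move is invisible. The dynamics is shift-invariant, bounded and proper. On a blank ray, $R$ is forced by $F$, and it violates weak continuity at $\Lambda$.
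- *Coverings do occur.* Map each blank cycle of length $2n$ onto the cycle of length $n$, and fix all other graphs. The hypotheses hold, but $F$ is not localizable, by Corollary 1 below.

## 6 Properties

*Symmetries.* In a scheme, the automorphisms of $X$ act freely on $H(X)$. Theorem 2 therefore gives the following.

**Corollary 1 (Divisibility).** *If $F$ is localizable, then $|\mathrm{Aut}(X)|$ divides $|F(X)|$ for all but finitely many finite $X$.*

The theorem also determines which Cayley graphs can evolve into which.

**Corollary 2 (Cayley graphs).** *Let $X,X'\in\mathcal X$ be blank Cayley graphs of groups $\Gamma,\Gamma'$, with $\Gamma$ infinite. Some localizable function maps $X$ to $X'$ if and only if $\Gamma$ is isomorphic to a subgroup of finite index in $\Gamma'$.*

*Proof.* Apply Theorem 2 to $\mathcal Y=\{X\}$. Shift-invariance says that $R$ is a homomorphism $\Gamma\to\Gamma'$. Faithfulness says that it is injective, and boundedness says that its image has finite index. Weak continuity is trivial, and an injective homomorphism is proper. ∎

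In particular, no local rule maps the ladder to $\Lambda$, since $\mathbb Z\times\mathbb Z/2$ does not embed in $\mathbb Z$. So faithfulness cannot be dropped from Theorem 2 when $|\pi|\ge3$.

*Invertibility.* A causal dynamics with $F$ bijective is *reversible* if $(F^{-1},S)$ is causal for some $S$. Over $\mathcal X$, it is proved in [5] that every causal dynamics with $F$ bijective is reversible, and that $R_X$ is bijective for all large enough $X$. We first remove the assumption of boundedness.

**Theorem 4 (Bijections are bounded).** *Let $(F,R)$ be shift-invariant and continuous over $\mathcal X$, with $F$ a bijection. Then it is bounded, and hence localizable and reversible.*

*Proof.* Take $p$ from Lemmas 2 and 3. If $R(u)=R(v)$, then $F(X_u)=F(X_v)$, so $X_u=X_v$. Hence $R_X$ is injective when $|X|>p$.

For $n\ge p$, it follows that $F^{-1}$ maps the finite set $\{X:|X|\le n\}$ into itself, and therefore onto itself. So graphs with at most $p$ vertices have images with at most $p$ vertices. For larger finite $X$ we get $|F(X)|=|X|$, and $R_X$ is bijective.

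An infinite $X$ is a limit of finite graphs. A given vertex $w\in F(X)$ has a preimage in each close enough approximation, and properness keeps these preimages at bounded distance from the pointer. Along a subsequence they are given by one word $u$, and then $R_X(u)=w$. So the dynamics is bounded. The rest follows from Theorem 1 and [5]. ∎

Arrighi, Durbec and Emmanuel [2] conjecture that invertibility also implies reversibility over subshifts. This is false. The counterexample uses the classical difference map on binary sequences.

**Theorem 5 (Invertible but not reversible).** *There is a subshift $\mathcal Y$, and a causal, faithful dynamics with $F:\mathcal Y\to\mathcal Y$ bijective, such that $(F^{-1},S)$ is not shift-invariant for any $S$. One can take $\mathcal Y$ to be a subshift of blank trees with three ports, or a subshift of finite type.*

*Proof.* [Trees] Take ports $0,1,\uparrow$. Let $\mathcal Y$ consist of the blank trees in which all ports are used and every edge has the form $\{v{:}{\uparrow},v'{:}i\}$ with $i\in\{0,1\}$. We say that $v'$ is *above* $v$, and that $v$ has *type* $i$. A pointed tree is determined by the sequence $x\in\{0,1\}^{\mathbb N}$ of types read upwards from the pointer, and every sequence occurs.

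Let $F$ exchange the ports $0$ and $1$ at every vertex of type $1$. Let $R(v)$ be the vertex that was attached to $v{:}0$ before the exchange. This is a scheme, so it is causal and faithful. The new type of a vertex is the sum, modulo $2$, of its old type and the old type of the vertex above. Hence

$$F(x)=(x_0,\ x_0+x_1,\ x_1+x_2,\ \dots),$$

which is a bijection. The trees $F(000\dots)=000\dots$ and $F(111\dots)=1000\dots$ are shifts of one another. Their preimages are not, since every shift of $000\dots$ is eventually zero. So no $S$ exists.

[Finite type] By Berger's theorem [6], some finite set of Wang tiles can tile the plane but admits no periodic tiling. It then admits no tiling with even one nonzero period [7]. Add ports $e,w$, label the vertices by tiles, and replace the requirement of being a tree by these local conditions:

- all ports are used, and the new ports are joined by $ew$-edges;
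- moving east preserves types and commutes with moving up;
- tiles match horizontally along $ew$-edges, and vertically along the other edges.

Call the components formed by the $ew$-edges *rows*. Each row has a type, one row above it, and one row of each type below it. A cycle of rows would give a vertex from which $k>0$ steps up have the same effect as some horizontal move. The tiles above its row would then extend to a tiling of the plane with a nonzero period. So the rows form a tree.

Define $F$ and $R$ as before. They preserve the local conditions. Given any graph of the subshift, the type of its pointer prescribes the old type of the row above. The relation between old and new types then determines all old types, consistently, along the tree of rows. So $F$ is a bijection.

Finally, take a tiling of the plane. Label the product of a tree with $\mathbb Z$ by this tiling, according to height and horizontal position. The trees $000\dots$ and $111\dots$ again give two graphs that are not shifts of one another, whereas their images are. ∎

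## 7 Conclusion

*Summary.* Over any subshift, the restrictions of localizable functions are exactly the causal, faithful dynamics. No extra port or label is needed to extend them, and outside finitely many finite graphs each output vertex can be given a single parent (Theorem 2). Over the space of infinite graphs, weak continuity can replace continuity once one image is infinite, and on large finite graphs the only remaining freedom is a covering (Theorem 3). Bijections of the whole space are automatically bounded (Theorem 4), whereas bijections of subshifts need not be reversible (Theorem 5).

*Further works.* The radius of the extension in Theorem 2 comes from compactness, and we give no bound on it. The construction also does not preserve invertibility. It would be interesting to characterize the reversible dynamics over a subshift that extend to reversible dynamics over $\mathcal X$, a question raised for one-dimensional CA in [5].
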